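\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\textbf{Optimal domains in the Rayleigh--Faber--Krahn problem for the regional fractional Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every $n\ge2$ and every $\sigma\in(\frac12,1)$, the first Dirichlet eigenvalue of the regional fractional Laplacian attains its minimum among bounded open subsets of $\R^n$ of given measure. Jin, Kriventsov and Xiong found minimizers of a relaxed problem and asked whether a continuous one exists. We prove that all of these minimizers are H\"older continuous, that none is of class $C^\sigma$, and that their positivity sets are connected and satisfy interior and exterior corkscrew conditions. In the same range of $n$ and $\sigma$, we prove that the ball is a strict local minimizer under Lipschitz perturbations, with a deficit comparable to the squared $H^{3/2-\sigma}$ norm of the perturbation.
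\end{abstract}

\section{Introduction}

Throughout the paper, $n\ge2$ and $\sigma\in(\frac12,1)$. For a measurable set $A\subset\R^n$, let
\[
I_A[u]:=\iint_{A\times A}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\ud x\ud y .
\]
If $\Omega$ is a bounded open set, $\mathring H^\sigma(\Omega)$ denotes the completion of $C^1_c(\Omega)$ under $I_\Omega$. The operator associated with this form is the regional fractional Laplacian, which generates the censored stable process of \cite{BBC}. Its first eigenvalue is
\[
\lambda_{1,\sigma}(\Omega)=\min\{I_\Omega[u]: u\in\mathring H^\sigma(\Omega),\ \|u\|_{L^2(\Omega)}=1\}.
\]
By scaling, minimizing $\lambda_{1,\sigma}$ at fixed measure is equivalent to the problem
\begin{equation}\label{eq:sets}
\inf\{\lambda_{1,\sigma}(\Omega)+|\Omega|:\ \Omega\subset\R^n\text{ bounded and open}\}.
\end{equation}

The classical proof of the Rayleigh--Faber--Krahn inequality is not available, because symmetric decreasing rearrangement can increase $I_\Omega$; see Li--Wang \cite{LW}. Jin, Kriventsov and Xiong \cite{JKX} therefore studied the relaxed problem
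\begin{equation}\label{eq:relaxed}
m:=\inf\left\{\frac{I_{\{u>0\}}[u]}{\|u\|_{L^2(\R^n)}^2}+|\{u>0\}|:\ u\in H^\sigma(\R^n),\ u\ge0,\ u\not\equiv0\right\}.
\end{equation}
Their main theorem \cite[Theorem 1]{JKX} states that \eqref{eq:relaxed} is attained by a function with bounded support. The positivity set of this function was only known to be measurable, so the theorem does not give a solution of \eqref{eq:sets}. Whether there is a continuous minimizer is Open Question 2 of \cite{JKX}. Our first result answers it.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $\sigma\in(\frac12,1)$. There are $\gamma,\eta\in(0,\sigma)$ and $c,C>0$, depending only on $n$ and $\sigma$, such that every minimizer $u$ of \eqref{eq:relaxed} with $\|u\|_{L^2(\R^n)}=1$ has a representative with the following properties.
\begin{itemize}
\item[(i)] $\|u\|_{C^\gamma(\R^n)}\le C$.
\item[(ii)] The set $\Omega=\{u>0\}$ is open and connected, $\diam\Omega\le C$, and
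\[
c\dist(x,\pa\Omega)^{\sigma-\eta}\le u(x)\le C\dist(x,\pa\Omega)^{\gamma}\quad\text{for all }x\in\Omega.
\]
\item[(iii)] For all $z\in\pa\Omega$ and $r\in(0,1]$, each of the sets $B_r(z)\cap\Omega$ and $B_r(z)\setminus\Omega$ contains a ball of radius $cr$.
\item[(iv)] $\Omega$ attains the infimum \eqref{eq:sets}, and $u$ is its first eigenfunction.
\end{itemize}
In particular, $\lambda_{1,\sigma}$ attains its minimum among bounded open sets of any prescribed measure. Conversely, every minimizer of \eqref{eq:sets} agrees with such a set $\Omega$ up to a null set.
\end{thm}

For the usual fractional Laplacian, continuity and density estimates for one-phase problems are due to Caffarelli--Roquejoffre--Sire \cite{CRS}, following Alt--Caffarelli \cite{AC}. See \cite{RW} for general kernels and \cite{Tortone,Zahl} for eigenvalue problems. In that theory, filling a ball $B_r$ costs only $O(r^n)$, and minimizers are $C^\sigma$. Here, filling a ball also creates new interactions, which can be as large as the whole local energy. This is the obstacle identified in \cite[Section 7]{JKX}. The outcome is different as well: by (ii), no minimizer belongs to $C^\sigma(\R^n)$. The lower bound in \cite{JKX} has exponent $\sigma$ and holds at one radius for each point.

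We use the new interactions in two ways. Removing part of $\Omega$ saves interaction energy, and this gives a lower bound at every scale, with an exponent below $\sigma$. Where the zero set has small density, the oscillation of $u$ decays with the faster exponent $\sigma$. Comparing the two rates shows that the zero set has positive density at each free boundary point, and continuity follows from a De Giorgi argument.

Open Question 7 of \cite{JKX} asks whether minimizers are radial. Our second result is a sharp local version of the optimality of the ball. For a Lipschitz function $h$ on $\Sp$, let $\Omega_h=\{r\theta:\theta\in\Sp,\ 0\le r<1+h(\theta)\}$.

\begin{thm}\label{thm:ball}
Let $n\ge2$ and $\sigma\in(\frac12,1)$. There are $\delta,c,C>0$, depending only on $n$ and $\sigma$, such that if $\|h\|_{W^{1,\infty}(\Sp)}\le\delta$, $|\Omega_h|=|B_1|$ and $\Omega_h$ has its barycenter at the origin, then
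\[
c\|h\|^2_{H^{3/2-\sigma}(\Sp)}\le\lambda_{1,\sigma}(\Omega_h)-\lambda_{1,\sigma}(B_1)\le C\|h\|^2_{H^{3/2-\sigma}(\Sp)} .
\]
\end{thm}

Estimates of this kind go back to Fuglede \cite{Fuglede} for the perimeter. For the Laplacian, where the relevant norm is $H^{1/2}$, see Brasco--De Philippis--Velichkov \cite{BDV}. For the usual fractional Laplacian, see Goldman--Novaga--Ruffini \cite{GNR1,GNR2}. We have no formula for the regional eigenfunction of the ball. Instead, we show that the eigenvalues of the second variation satisfy a three-term inequality, and apply a discrete maximum principle.

Section \ref{sec:ineq} collects the inequalities we need. Sections \ref{sec:upper} and \ref{sec:lower} contain upper and lower bounds for minimizers, and Section \ref{sec:zero} contains the density estimate for the zero set. Theorem \ref{thm:main} is proved in Section \ref{sec:cont} and Theorem \ref{thm:ball} in Section \ref{sec:ball}. Section \ref{sec:disc} states what our arguments do not give.

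\section{Some inequalities}\label{sec:ineq}

The constants $c,C>0$ depend only on $n$ and $\sigma$. Suprema are essential suprema. We write
\[
Df=f(x)-f(y),\qquad \ud\nu=\frac{\ud x\ud y}{|x-y|^{n+2\sigma}},\qquad \ud\pi=\frac{\ud y}{(1+|y|)^{n+2\sigma}},
\]
and $I_A[f,g]=\iint_{A\times A}Df\,Dg\ud\nu$. The operator $(-\Delta)^\sigma$ is normalized so that its form is $I_{\R^n}$.

The first lemma localizes an inequality of \cite[Section 2]{JKX}, where $G=\R^n$. The reduction to lines is that of Loss--Sloane \cite{LS}.

\begin{lem}\label{lem:hardy}
If $G\subset\R^n$ is open and convex and $0\le f\in H^\sigma(G)$, then $I_G[f]\le C I_{G\cap\{f>0\}}[f]$.
\end{lem}

\begin{proof}
We first recall why, for $0<L\le\infty$ and $g\in C([0,L))$ with $g(0)=0$,
\begin{equation}\label{eq:1d}
\int_0^L\frac{g(t)^2}{t^{2\sigma}}\ud t\le C\int_0^L\!\!\int_0^L\frac{(g(s)-g(t))^2}{|s-t|^{1+2\sigma}}\ud s\ud t .
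\end{equation}
It suffices to take $L=1$. Let $g_k$ be the mean of $g$ on $J_k=(2^{-k-1},2^{-k})$, and let $e_k$ be the double integral over $(J_k\cup J_{k+1})^2$. Then $\int_{J_k}(g-g_k)^2t^{-2\sigma}\le Ce_k$ and $|g_k-g_{k+1}|^2\le C2^{-k(2\sigma-1)}e_k$. Since $g_k\to0$,
\[
2^{k(\sigma-1/2)}|g_k|\le C\sum_{j\ge k}2^{(k-j)(\sigma-1/2)}e_j^{1/2},
\]
and \eqref{eq:1d} follows from Young's convolution inequality.

In polar coordinates,
\[
I_A[f]=\frac12\int_{\Sp}\int_{e^\perp}\iint_{\{z+se,\,z+te\in A\}}\frac{(f(z+se)-f(z+te))^2}{|s-t|^{1+2\sigma}}\ud s\ud t\ud z\ud e .
\]
For almost every line, the restriction $g$ of $f$ to the interval $J$ cut out by $G$ has a continuous representative, because $\sigma>\frac12$. If $t$ lies in a component $(a,b)$ of $\{g>0\}$, then
\[
\int_{J\cap\{g=0\}}|s-t|^{-1-2\sigma}\ud s\le \frac1{2\sigma}\sum_{p\in\{a,b\}\cap J}|t-p|^{-2\sigma},
\]
and $g$ vanishes at each such $p$. Multiply by $g(t)^2$, apply \eqref{eq:1d} in each component, and integrate over all lines.
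\end{proof}

With the Sobolev inequality, Lemma \ref{lem:hardy} gives
\begin{equation}\label{eq:sob}
\|f\|^2_{L^{2n/(n-2\sigma)}}\le CI_{\R^n}[f]\le CI_{\{f>0\}}[f]\qquad\text{for }0\le f\in H^\sigma(\R^n).
\end{equation}

\begin{lem}\label{lem:nojump}
For all $\kappa,M>0$ there is $\mu>0$ with the following property. If $f:B_1\to[0,1]$, $I_{B_1}[f]\le M$, $|\{f=0\}|\ge\kappa$ and $|\{f=1\}|\ge\kappa$, then $|\{0<f<1\}|\ge\mu$.
\end{lem}

\begin{proof}
Otherwise, compactness in $L^2(B_1)$ produces a nonconstant characteristic function in $H^\sigma(B_1)$. This contradicts Lemma \ref{lem:hardy}.
\end{proof}

We will often use the identity
\begin{equation}\label{eq:ims}
(D(\zeta f))^2=Df\,D(\zeta^2f)+f(x)f(y)(D\zeta)^2 .
\end{equation}
For $\frac12\le s<t\le2$, a \emph{cut-off for $(s,t)$} is a smooth $\zeta:\R^n\to[0,1]$ that equals $1$ on $B_s$, is supported in $B_{(s+t)/2}$, and satisfies $|\nabla\zeta|\le4/(t-s)$. Treating the pairs in $B_t\times B_t$ separately, we get for $f\ge0$
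\begin{equation}\label{eq:cut}
\iint f(x)f(y)(D\zeta)^2\ud\nu\le\frac{C}{(t-s)^{n+2}}\left(\int_{B_t}f^2+\|f\|_{L^1(\pi)}\int_{B_t}f\right).
\end{equation}

Finally, by \emph{interior regularity} we mean the following standard fact. If $W\in L^2(\pi)$ solves $(-\Delta)^\sigma W=aW+b$ in $B_{1/2}$ with $a,b$ smooth, then $W$ is smooth there. Moreover, each $\|W\|_{C^j(B_{1/4})}$ is bounded in terms of $\|W\|_{L^2(\pi)}$ and finitely many derivatives of $a$ and $b$.

\section{An upper bound}\label{sec:upper}

In Sections \ref{sec:upper}--\ref{sec:cont}, $u$ is a minimizer of \eqref{eq:relaxed} with $\|u\|_{L^2}=1$. We set $\Omega=\{u>0\}$ and $\lambda=I_\Omega[u]$, so that $\lambda+|\Omega|=m$. Minimality means that
\begin{equation}\label{eq:min}
I_{\{v>0\}}[v]\ge\big(\lambda+|\Omega|-|\{v>0\}|\big)\|v\|_{L^2}^2\qquad\text{for }0\le v\in H^\sigma(\R^n).
\end{equation}
The two lemmas of this section are variants of results in \cite[Section 5]{JKX}; see also \cite{CKP}. We include the proofs because we need them for truncations.

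\begin{lem}\label{lem:EL}
If $0\le\varphi\in H^\sigma(\R^n)$, then $I_\Omega[u,\varphi]\le\lambda\int u\varphi$. Equality holds if $\varphi=0$ a.e.\ outside $\Omega$.
\end{lem}

\begin{proof}
For $t>0$, the function $(u-t\varphi)_+$ vanishes outside $\Omega$. By \eqref{eq:min} and the convexity of $s\mapsto s_+^2$,
\[
I_\Omega[u-t\varphi]\ge I_\Omega[(u-t\varphi)_+]\ge\lambda\|(u-t\varphi)_+\|_{L^2}^2\ge\lambda-2t\lambda\int u\varphi .
\]
If $\varphi$ vanishes outside $\Omega$, this also holds for $t<0$. Let $t\to0$.
\end{proof}

Let $\Lambda\in[0,m]$. We call $0\le v\in H^\sigma(\R^n)$ a \emph{$\Lambda$-subsolution} if $I_{\{v>0\}}[v,\varphi]\le\Lambda\int v\varphi$ for all $0\le\varphi\in H^\sigma(\R^n)$. For $r\le1$, every positive multiple of
\[
u_{z,r}(y):=u(z+ry)
\]
is a $\lambda r^{2\sigma}$-subsolution. Let $v$ be a $\Lambda$-subsolution, $P=\{v>0\}$, $k\ge0$ and $w=(v-k)_+$. Testing with $\zeta^2w$, writing $v-k=w-(k-v)_+$ and using \eqref{eq:ims}, we obtain
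\begin{equation}\label{eq:cacc}
I_P[\zeta w]+2\iint_{P\times P}(\zeta^2w)(x)\,(k-v(y))_+\ud\nu\le\Lambda\int\zeta^2vw+\iint w(x)w(y)(D\zeta)^2\ud\nu .
\end{equation}

\begin{lem}\label{lem:sup}
With this notation, for every $\va\in(0,1]$,
\[
\sup_{B_{1/2}}w\le\va\big(\|w\|_{L^1(\pi)}+\Lambda k\big)+C\va^{-\frac n{4\sigma}}\|w\|_{L^2(B_1)} .
\]
\end{lem}

\begin{proof}
Let $A=\|w\|_{L^1(\pi)}+\Lambda k$ and $M>\va A$. Set
\[
r_j=\tfrac12(1+2^{-j}),\qquad w_j=(w-(1-2^{-j})M)_+,\qquad Y_j=M^{-2}\int_{B_{r_j}}w_j^2 .
\]
On $\{w_{j+1}>0\}$ we have $M\le2^{j+1}w_j$ and $v\le k+2^{j+2}w_j$. Hence $|\{w_{j+1}>0\}\cap B_{r_j}|\le4^{j+1}Y_j$ and $\int_{B_{r_j}}w_{j+1}\le2^{j+1}MY_j$. Apply \eqref{eq:cacc} to $w_{j+1}$ with a cut-off for $(r_{j+1},r_j)$. Then \eqref{eq:sob}, \eqref{eq:cut} and H\"older's inequality give
\[
Y_{j+1}\le C^{j+1}(1+A/M)Y_j^{1+2\sigma/n}\le 2C^{j+1}\va^{-1}Y_j^{1+2\sigma/n}.
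\]
Thus $Y_j\to0$ if $Y_0\le c\va^{n/2\sigma}$, which holds when $M\ge C\va^{-n/4\sigma}\|w\|_{L^2(B_1)}$.
\end{proof}

We measure the size of $u$ at scale $r\in(0,1]$ by
\begin{equation}\label{eq:N}
N(z,r)^2:=r^{2\sigma}+\|u_{z,r}\|_{L^2(\pi)}^2=r^{2\sigma}\left(1+\int_{\R^n}\frac{u(y)^2\ud y}{(r+|y-z|)^{n+2\sigma}}\right).
\end{equation}
Note that $r^nN(z,r)^2\le2$, and that $N(z',r)\le CN(z,r)$ when $|z-z'|\le r$. Lemma \ref{lem:sup} with $k=0$ therefore gives
\begin{equation}\label{eq:sup}
\sup_{B_r(z)}u\le CN(z,r),\qquad\|u\|_{L^\infty(\R^n)}\le C.
\end{equation}

\section{A bound from below at every scale}\label{sec:lower}

The two terms in parentheses in \eqref{eq:N} correspond to the volume and to the interaction energy that are saved when a point near $z$ is removed from $\Omega$. The next proof uses both.

\begin{lem}\label{lem:nondeg}
There is $c_0>0$ such that if $r\in(0,1]$ and $\int_{B_1}u_{z,r}\le c_0N(z,r)$, then $u=0$ a.e.\ in $B_{r/2}(z)$.
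\end{lem}

\begin{proof}
Let $N=N(z,r)$, $v=u_{z,r}/N$ and $P=\{v>0\}$. Then $v\le C$ in $B_1$, $\|v\|_{L^1(\pi)}\le C$ and $\int_{B_1}v^2\le Cc_0$. Let $r_j=\frac12(1+2^{-j})$ and $Y_j=\int_{B_{r_j}}v$, and let $\zeta$ be a cut-off for $(r_{j+1},r_j)$. By \eqref{eq:cut}, \eqref{eq:cacc} and \eqref{eq:sob},
\begin{equation}\label{eq:nd1}
E_j:=\iint v(x)v(y)(D\zeta)^2\ud\nu\le C^{j+1}Y_j,\qquad\|\zeta v\|^2_{L^{2n/(n-2\sigma)}}\le C^{j+1}Y_j .
\end{equation}

Consider $\tilde u(x)=(1-\zeta(\frac{x-z}r))u(x)$, which vanishes on $A=\Omega\cap B_{rr_{j+1}}(z)$. If $c_0$ is small, then $\|\tilde u\|_{L^2}^2\ge1-r^nN^2\int_{B_1}v^2\ge\frac12$. By \eqref{eq:ims} and the equality case of Lemma \ref{lem:EL},
\[
I_\Omega[\tilde u]=\lambda\|\tilde u\|_{L^2}^2+r^{n-2\sigma}N^2E_j .
\]
On the other hand, \eqref{eq:min} gives
\[
(\lambda+|A|)\|\tilde u\|_{L^2}^2\le I_{\Omega\setminus A}[\tilde u]=I_\Omega[\tilde u]-2\iint_{A\times\R^n}\tilde u(y)^2\ud\nu .
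\]
We combine these, rescale, and use $|x-y|\le1+|y|$ for $x\in B_1$. The result is
\[
|P\cap B_{r_{j+1}}|\left(\frac{r^{2\sigma}}{2N^2}+2\int_{\R^n\setminus B_1}v^2\ud\pi\right)\le E_j .
\]
Since $r^{2\sigma}N^{-2}+\int v^2\ud\pi=1$, the expression in parentheses is at least $\frac12-Cc_0\ge\frac14$. By \eqref{eq:nd1} and H\"older's inequality,
\[
Y_{j+1}\le\|\zeta v\|_{L^{2n/(n-2\sigma)}}|P\cap B_{r_{j+1}}|^{\frac12+\frac\sigma n}\le C^{j+1}Y_j^{1+\sigma/n}.
\]
As $Y_0\le c_0$, we have $Y_j\to0$ if $c_0$ is small.
\end{proof}

Let $S$ be the closed set of points $z$ such that $|\Omega\cap B_r(z)|>0$ for all $r>0$.

\begin{cor}\label{cor:growth}
The set $S$ is covered by at most $C$ balls of radius $2$. There is $\eta=\eta(n,\sigma)\in(0,\sigma)$ such that, for $z\in S$ and $0<\rho\le r\le1$,
\begin{equation}\label{eq:growth}
\int_{B_1}u_{z,r}\ge c_0N(z,r),\qquad N(z,\rho)\ge\Big(\frac\rho r\Big)^{\sigma-\eta}N(z,r),\qquad N(z,r)\ge r^{\sigma-\eta}.
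\end{equation}
\end{cor}

\begin{proof}
The first inequality follows from Lemma \ref{lem:nondeg}. It gives $\int_{B_1(z)}u^2\ge c$ for $z\in S$, so a $2$-separated subset of $S$ has at most $C$ points. For $H(r)=r^{-2\sigma}N(z,r)^2$, differentiating \eqref{eq:N} and using the first inequality gives
\[
-rH'(r)\ge cr^{-2\sigma}\int_{B_1}u_{z,r}^2\ge2\eta H(r).
\]
Integrate this and use $H(1)\ge1$.
\end{proof}

\section{Density of the zero set}\label{sec:zero}

We now use competitors that enlarge $\Omega$. If $r\le2$, $v\in H^\sigma(\R^n)$ and $v=u$ outside $B_r(z)$, then
\begin{equation}\label{eq:fill}
I_\Omega[u]\le I_{\Omega\cup B_r(z)}[v]+Cr^n .
\end{equation}
Indeed, truncating $v$ between $0$ and $\|u\|_{L^\infty}$ does not increase the right side. After truncation $|\|v\|_{L^2}^2-1|\le Cr^n$, and \eqref{eq:fill} follows from \eqref{eq:min}.

Define the oscillation
\[
O(z,r):=\min_{a\in\R}\|u_{z,r}-a\|_{L^2(\pi)} .
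\]
For $\theta\in(0,1)$ we have
\begin{equation}\label{eq:Oscale}
O(z,\theta r)^2=\theta^{2\sigma}\min_a\int\frac{(u_{z,r}(y)-a)^2}{(\theta+|y|)^{n+2\sigma}}\ud y\le\theta^{-n}O(z,r)^2 .
\end{equation}
The following compactness argument is modeled on the decay lemma of De Giorgi--Carriero--Leaci \cite{DCL}.

\begin{lem}\label{lem:decay}
There is $C_1=C_1(n,\sigma)$ with the following property. For each $\theta\in(0,1)$ there are $\delta_\theta,C_\theta>0$, depending only on $n,\sigma,\theta$, such that if $r\le1$ and $|B_r(z)\setminus\Omega|\le\delta_\theta r^n$, then
\[
O(z,\theta r)\le C_1\theta^\sigma O(z,r)+C_\theta r^\sigma .
\]
\end{lem}

\begin{proof}
Suppose that, for some $\theta$, the statement fails with $\delta_\theta=1/k$ and $C_\theta=k$ for minimizers $u_k$ and balls $B_{r_k}(z_k)$. Let $O_k$ be the oscillation of $u_k$ at $(z_k,r_k)$, and let $a_k$ be the optimal constant. By \eqref{eq:Oscale}, $r_k^\sigma/O_k\to0$. Set
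\[
w_k=\frac{(u_k)_{z_k,r_k}-a_k}{O_k},\qquad P_k=\{(u_k)_{z_k,r_k}>0\}.
\]
Then $\|w_k\|_{L^2(\pi)}=1$ and $|B_1\setminus P_k|\to0$. Let $G_t$ be the set of pairs $(x,y)$ with at least one point in $B_t$. We rescale \eqref{eq:fill} and cancel the pairs outside $G_t$. This shows that if $t\le2$ and $f-w_k\in H^\sigma(\R^n)$ vanishes outside $B_t$, then
\begin{equation}\label{eq:fillk}
\iint_{G_t\cap P_k^2}(Dw_k)^2\ud\nu\le\iint_{G_t\cap(P_k\cup B_t)^2}(Df)^2\ud\nu+\frac{Cr_k^{2\sigma}}{O_k^2}.
\end{equation}

\emph{Step 1: an energy bound.} Let $1\le s<t\le2$, and let $\zeta$ be a cut-off for $(s,t)$. Use \eqref{eq:fillk} in $B_{(s+t)/2}$ with $f=(1-\zeta)w_k$. By Lemma \ref{lem:hardy}, applied to $(u_k)_{z_k,r_k}$, the left side is at least $cI_{B_s}[w_k]$. On the right, the pairs outside $B_t^2$ contribute at most $C(t-s)^{-n-2}$, and those in $B_s^2$ contribute nothing. For the other pairs we use $(Df)^2\le2(Dw_k)^2+2w_k(y)^2(D\zeta)^2$. Thus
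\[
I_{B_s}[w_k]\le C\big(I_{B_t}[w_k]-I_{B_s}[w_k]\big)+C(t-s)^{-n-2}.
\]
It follows that $I_{B_s}[w_k]\le\frac C{C+1}I_{B_t}[w_k]+(t-s)^{-n-2}$. Since $I_{B_2}[w_k]<\infty$, iteration along radii with suitable geometrically decreasing gaps gives $I_{B_1}[w_k]\le C$.

\emph{Step 2: the limit equation.} Along a subsequence, $w_k\to w\in H^\sigma(B_1)$ and $\chi_{P_k}\to1$, both in $L^2(B_1)$ and a.e.\ in $B_1$. Put $g_k=w_k-w$. We may assume that the measures
\[
\Big(\int_{B_1}\frac{(Dg_k)^2}{|x-y|^{n+2\sigma}}\ud y\Big)\ud x
\]
converge weakly to a finite measure $\mathfrak m$ on $\overline{B_1}$. The function
\[
F_k(x,p)=2\int_{P_k\setminus B_1}\frac{(p-w_k(y))^2}{|x-y|^{n+2\sigma}}\ud y
\]
is a quadratic polynomial in $p$. Its coefficients are bounded in each $C^j(B_{3/4})$ by constants depending only on $n,\sigma,j$. We may assume that they converge uniformly to the coefficients of a polynomial $F(x,p)$.

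Fix $\varphi\in C_c^\infty(B_{1/2})$ and $t\in(\frac12,\frac34)$ with $\mathfrak m(\pa B_t)=0$. Let $\frac12<s<t$, and let $\zeta$ be a cut-off for $(s,t)$. We use $f=w_k+\varphi-\zeta g_k$ in \eqref{eq:fillk}. In $B_1$ we have $f=w+\varphi+(1-\zeta)g_k$. Since
\[
|D((1-\zeta)g_k)|\le(1-\zeta(x))|Dg_k|+|g_k(y)||D\zeta|,
\]
we have
\[
\limsup_{k\to\infty}\iint_{G_t\cap B_1^2}\big(D((1-\zeta)g_k)\big)^2\ud\nu\le4\,\mathfrak m(\overline{B_t}\setminus B_s).
\]
Let $k\to\infty$ in \eqref{eq:fillk}, using Fatou's lemma on the left, and then let $s\uparrow t$. We obtain
\[
\iint_{G_t\cap B_1^2}(Dw)^2\ud\nu+\int_{B_t}F(x,w)\le\iint_{G_t\cap B_1^2}(D(w+\varphi))^2\ud\nu+\int_{B_t}F(x,w+\varphi).
\]
Hence $I_{B_1}[w,\varphi]+\frac12\int\pa_pF(x,w)\varphi=0$ for all such $\varphi$. So $W=w\chi_{B_1}$ solves $(-\Delta)^\sigma W=aW+b$ in $B_{1/2}$, where the derivatives of $a$ and $b$ have bounds independent of $\theta$ and of the sequence. By interior regularity, $\|w\|_{C^1(B_{1/4})}\le C$.

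\emph{Step 3.} Taking the constant corresponding to $w(0)$ in \eqref{eq:Oscale}, we find
\[
C_1^2\theta^{2\sigma}\le\theta^{2\sigma}\left(\int_{B_{1/4}}\frac{(w-w(0))^2}{|y|^{n+2\sigma}}\ud y+C\sup_k\|w_k-w(0)\|^2_{L^2(\pi)}\right)\le C_2\theta^{2\sigma},
\]
with $C_2=C_2(n,\sigma)$. This is a contradiction if $C_1^2>C_2$.
\end{proof}

Let $\Gamma\subset S$ be the closed set of points $z$ such that $0<|\Omega\cap B_r(z)|<|B_r|$ for all $r>0$.

\begin{prop}\label{prop:density}
There is $c_1>0$ such that $|B_r(z)\setminus\Omega|\ge c_1r^n$ for all $z\in\Gamma$ and $r\in(0,1]$.
\end{prop}

\begin{proof}
Fix $x\in S$ and put $\omega(r)=O(x,r)/N(x,r)\le1$. By Lemma \ref{lem:decay} and \eqref{eq:growth},
\begin{equation}\label{eq:om1}
|B_r(x)\setminus\Omega|\le\delta_\theta r^n\quad\Longrightarrow\quad\omega(\theta r)\le C_1\theta^\eta\omega(r)+C_\theta'r^\eta .
\end{equation}
Let $a$ be the optimal constant in $O(x,r)$. Then $N\le r^\eta N+O+C|a|$ and $a^2|B_r(x)\setminus\Omega|\le Cr^nO^2$. Hence
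\begin{equation}\label{eq:om2}
\omega(r)\le\tfrac14\ \text{ and }\ r^\eta\le\tfrac14\quad\Longrightarrow\quad|B_r(x)\setminus\Omega|\le C_3\omega(r)^2r^n .
\end{equation}
Choose $\theta_1$, $\omega_0\le\frac14$, $\theta_2$ and $r_0\le4^{-1/\eta}$, in this order, so that
\[
C_1\theta_1^\eta\le\tfrac12,\qquad C_3\omega_0^2\le\delta_{\theta_1},\qquad C_1\theta_2^\eta\le\tfrac{\omega_0}2,\qquad(C'_{\theta_1}+C'_{\theta_2})r_0^\eta\le\tfrac{\omega_0}2 .
\]
Suppose that $r\le r_0$ and $|B_r(x)\setminus\Omega|\le\delta_{\theta_2}r^n$, and let $\rho_j=\theta_1^j\theta_2r$. By \eqref{eq:om1}, $\omega(\rho_0)\le\omega_0$. By induction, \eqref{eq:om2} and \eqref{eq:om1} give
\[
\omega(\rho_{j+1})\le\tfrac12\omega(\rho_j)+C'_{\theta_1}\rho_j^\eta\le\omega_0 .
\]
Thus $\omega(\rho_j)\to0$, and $\Omega$ has density $1$ at $x$ by \eqref{eq:om2}.

Now let $z\in\Gamma$ and $r\le r_0$, and suppose that $|B_{3r}(z)\setminus\Omega|\le\delta_{\theta_2}r^n$. Then $\Omega$ has density $1$ at every point of $S\cap B_{2r}(z)$. If there were a point $y\in B_r(z)\setminus S$, a point of $S$ nearest to $y$ would lie in $B_{2r}(z)$, and $\Omega$ would have upper density at most $\frac12$ there. So $B_r(z)\subset S$, and $|B_r(z)\setminus\Omega|=0$ by Lebesgue's density theorem. This contradicts $z\in\Gamma$. The proposition follows for radii up to $3r_0$, and then for the remaining radii after decreasing $c_1$.
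\end{proof}

\section{Continuity and optimal open sets}\label{sec:cont}

\begin{lem}\label{lem:holder}
There is $\gamma=\gamma(n,\sigma)\in(0,\sigma)$ such that
\[
\sup_{B_\rho(z)}u\le C(\rho/r)^\gamma N(z,r)\qquad\text{for }z\in\Gamma,\ 0<\rho\le r\le1 .
\]
\end{lem}

\begin{proof}
We claim that there is $\tau\in(0,\frac14)$ such that every $\Lambda$-subsolution $v$ with
\begin{equation}\label{eq:hyp}
\Lambda\le\tau,\qquad v\le1\text{ in }B_2,\qquad\|(v-1)_+\|_{L^1(\pi)}\le\tau,\qquad|\{v=0\}\cap B_1|\ge c_1
\end{equation}
satisfies $v\le1-\tau/2$ in $B_{1/2}$.

Let $w=(v-1+\tau)_+$. Then $w\le\tau$ in $B_2$ and $\|w\|_{L^1(\pi)}\le C\tau$. Use \eqref{eq:cacc} with a cut-off for $(1,2)$, first with $k=0$ and then with $k=1-\tau$. By \eqref{eq:sob} and \eqref{eq:cut},
\[
I_{B_1}[v]\le C,\qquad|\{0<v<\tfrac12\}\cap B_1|\int_{B_1}w\le C\tau^2 .
\]
Let $\kappa\in(0,c_1)$. If $|\{v\ge\frac12\}\cap B_1|\le\kappa$, then $\int_{B_1}w^2\le\kappa\tau^2$. Otherwise, Lemma \ref{lem:nojump} applied to $\min\{2v,1\}$ gives $|\{0<v<\frac12\}\cap B_1|\ge\mu(\kappa)$, and then $\int_{B_1}w^2\le C\tau^3/\mu(\kappa)$. In both cases Lemma \ref{lem:sup} yields
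\[
\sup_{B_{1/2}}w\le C\tau\left(\va+\va^{-\frac n{4\sigma}}\Big(\kappa+\frac\tau{\mu(\kappa)}\Big)^{1/2}\right).
\]
This is at most $\tau/2$ if $\va$, $\kappa$ and $\tau$ are chosen small, in this order. The claim is proved.

By \eqref{eq:sup}, we can take $M=CN(z,r)\ge N(z,r)+\sup_{B_r(z)}u$. Let $\rho_j=4^{-j}\vartheta r$, where $\vartheta\le\frac12$. We show by induction that $\sup_{B_{2\rho_j}(z)}u\le4^{-j\gamma}M$. This holds for $j=0$. Suppose it holds up to $j$, and let $v=4^{j\gamma}u_{z,\rho_j}/M$. Then $v\le1$ in $B_2$, $v(y)\le(2|y|)^\gamma$ for $2\le|y|<r/\rho_j$, and
\[
\int_{|y|\ge r/\rho_j}v\ud\pi\le C4^{j\gamma}(\rho_j/r)^{2\sigma}\le C\vartheta^{2\sigma}.
\]
Also, $v$ is a $\Lambda$-subsolution with $\Lambda\le m\vartheta^{2\sigma}$. By Proposition \ref{prop:density}, all the conditions in \eqref{eq:hyp} hold if $\gamma$ and $\vartheta$ are small in terms of $n$ and $\sigma$. If in addition $4^{-\gamma}\ge1-\tau/2$, the claim completes the induction.
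\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:sup} and \eqref{eq:growth}, $\Omega$ has positive lower density at each point of $\Gamma$. By Proposition \ref{prop:density}, so does its complement. Hence $|\Gamma|=0$. The set $S\setminus\Gamma$ consists of the points near which $u>0$ a.e. It is open and bounded, its boundary lies in $\Gamma$, and it agrees with $\Omega$ up to a null set. From now on we take $\Omega=S\setminus\Gamma$, set $u=0$ outside $\Omega$, and write $d(x)=\dist(x,\pa\Omega)$. Since $|\Omega|\le m$, we have $d\le C$ in $\Omega$.

\emph{Continuity.} By Lemma \ref{lem:EL},
\begin{equation}\label{eq:interior}
(-\Delta)^\sigma u=\Big(\lambda+2\int_{\R^n\setminus\Omega}\frac{\ud y}{|x-y|^{n+2\sigma}}\Big)u\quad\text{in }\Omega,
\end{equation}
so we may take $u$ smooth in $\Omega$. Lemma \ref{lem:holder} with $r=1$, together with \eqref{eq:sup}, gives $u(y)\le C|y-z|^\gamma$ for all $z\in\pa\Omega$ and $y\in\R^n$. Since $\gamma<\sigma$, it follows that $\|u_{x,d(x)}\|_{L^2(\pi)}\le Cd(x)^\gamma$ for $x\in\Omega$. Interior regularity gives $|\nabla u|\le Cd^{\gamma-1}$ in $\Omega$. This and $u\le Cd^\gamma$ prove (i).

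\emph{The lower bound.} Let $x\in\Omega$ and $r=\min\{d(x),1\}$. By \eqref{eq:interior}, $(-\Delta)^\sigma u\ge0$ in $B_r(x)$. Since $u\ge0$, the mean value inequality for the fractional Laplacian gives
\[
u(x)\ge c\rho^{2\sigma}\int_{|y-x|>\rho}\frac{u(y)}{|y-x|^{n+2\sigma}}\ud y\qquad\text{for }0<\rho<r.
\]
Multiply by $\rho^{n-1}$ and integrate over $(0,r)$. With \eqref{eq:growth}, this gives $u(x)\ge c\int_{B_1}u_{x,r}\ge cr^{\sigma-\eta}\ge cd(x)^{\sigma-\eta}$. In particular, $\Omega=\{u>0\}$ exactly.

\emph{The corkscrew conditions.} Let $z\in\pa\Omega$ and $r\le1$. By \eqref{eq:growth}, there is $y\in B_{r/2}(z)$ with $u(y)\ge cN(z,r)$. Lemma \ref{lem:holder}, applied at a point of $\pa\Omega$ nearest to $y$, gives $u(y)\le C(d(y)/r)^\gamma N(z,r)$. So $d(y)\ge cr$, which gives the interior ball.

Consequently, there is an integer $L=L(n,\sigma)$ such that, when a cube of side at most $1$ is divided into $L^n$ equal cubes, one of them misses $\pa\Omega$. By iteration,
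\[
|\{y\in B_{r/2}(z):d(y)<L^{-j}r\}|\le C(1-L^{-n})^jr^n .
\]
For a large $j=j(n,\sigma)$, Proposition \ref{prop:density} now provides $y\in B_{r/2}(z)\setminus\Omega$ with $d(y)\ge L^{-j}r$. This proves (iii).

\emph{Connectedness.} Suppose that $\Omega$ is the disjoint union of nonempty open sets $\Omega_1$ and $\Omega_2$. The functions $(u-\va)_+\chi_{\Omega_i}$ are Lipschitz and compactly supported in $\Omega_i$. By \eqref{eq:sob} they are bounded in $H^\sigma(\R^n)$ as $\va\to0$, so $u\chi_{\Omega_i}\in H^\sigma(\R^n)$. Now \eqref{eq:min} gives $I_{\Omega_i}[u]>\lambda\int_{\Omega_i}u^2$ for $i=1,2$. Adding these inequalities gives $I_\Omega[u]>\lambda$, which is false. So $\Omega$ is connected, and $\diam\Omega\le C$ by Corollary \ref{cor:growth}. This completes (ii).

\emph{Optimality.} Since $(u-\va)_+\to u$ in $H^\sigma(\R^n)$, we have $u\in\mathring H^\sigma(\Omega)$. Thus $\lambda_{1,\sigma}(\Omega)+|\Omega|\le\lambda+|\Omega|=m$. Let $G$ be any bounded open set, and let $\phi\ge0$ be a normalized first eigenfunction of $G$, extended by zero. It lies in $H^\sigma(\R^n)$ by \eqref{eq:sob} and approximation, and
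\[
m\le I_{\{\phi>0\}}[\phi]+|\{\phi>0\}|\le\lambda_{1,\sigma}(G)+|G| .
\]
This proves (iv). If $G$ attains \eqref{eq:sets}, both inequalities are equalities. Then $\phi$ minimizes \eqref{eq:relaxed} and $|G\setminus\{\phi>0\}|=0$. Finally, a minimizer of \eqref{eq:relaxed} exists by \cite[Theorem 1]{JKX}, and the dilates of its positivity set minimize $\lambda_{1,\sigma}$ at fixed measure.
\end{proof}

\section{Nearly spherical domains}\label{sec:ball}

In this section $B=B_1$, $d(x)=1-|x|$ and $\lambda=\lambda_{1,\sigma}(B)$. We write $\cH=\mathring H^\sigma(B)$ and $\|\psi\|^2=I_B[\psi]$. Let $V>0$ be the first eigenfunction with $\|V\|_{L^2}=1$. The eigenvalue $\lambda$ is simple, so $V$ is radial. The heat kernel estimates of Chen--Kim--Song \cite{CKS} give $cd^{2\sigma-1}\le V\le Cd^{2\sigma-1}$. With interior regularity,
\begin{equation}\label{eq:V}
V\ge cd^{2\sigma-1},\qquad|\nabla^jV|\le Cd^{2\sigma-1-j}\quad(j=0,1,2).
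\end{equation}
The spectral gap and Hardy's inequality \cite{LS} give
\begin{equation}\label{eq:gap}
\cE[\psi]:=I_B[\psi]-\lambda\int_B\psi^2\ge c\|\psi\|^2\ge c\int_B\frac{\psi^2}{d^{2\sigma}}\qquad\text{for }\psi\in\cH,\ \psi\perp V .
\end{equation}

Let $X\in W^{1,\infty}(B;\R^n)$ have small gradient, and put $\Phi=\mathrm{id}+X$ and $J=\det\nabla\Phi$. With $\mu=2\sigma\lambda/(n|B|)$ and $\psi\in\cH$, define
\[
\cL(X,\psi)=\iint_{B\times B}\frac{(D(V+\psi))^2J(x)J(y)}{|\Phi(x)-\Phi(y)|^{n+2\sigma}}\ud x\ud y+\int_B\big(\mu-\lambda(V+\psi)^2\big)J .
\]
Thus $\cL=I_{\Phi(B)}[v]-\lambda\int v^2+\mu|\Phi(B)|$ for $v=(V+\psi)\circ\Phi^{-1}$. The functional $\cL$ is smooth near $0$ in $W^{1,\infty}\times\cH$. Let $Q$ be the quadratic term of its Taylor expansion at $0$. Set
\[
[X]^2=\int_B|\nabla X|^2d^{2\sigma-2}.
\]

\begin{lem}\label{lem:taylor}
We have $|Q(X,\psi)-\cE[\psi]|\le C[X]([X]+\|\psi\|)$. If $\|\nabla X\|_{L^\infty}$ is small, then for all $\psi\in\cH$
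\begin{equation}\label{eq:taylor}
|\cL(X,\psi)-\cL(0,0)-Q(X,\psi)|\le C\|\nabla X\|_{L^\infty}\big([X]^2+\|\psi\|^2\big).
\end{equation}
Suppose that $Z$ is Lipschitz and vanishes on $\pa B$, or that $Z$ is smooth on $\overline B$ with $Z(x)\cdot x\equiv0$. Then $Z\cdot\nabla V\in\cH$, and $(Z,Z\cdot\nabla V)$ lies in the kernel of the bilinear form of $Q$.
\end{lem}

\begin{proof}
If $|\nabla g|\le d^{2\sigma-2}$ in $B$, $F\ge0$ and $t\in[0,1]$, then
\begin{equation}\label{eq:key}
\iint_{B\times B}(Dg)^2F((1-t)x+ty)\ud\nu\le C\int_BF\,d^{2\sigma-2}.
\end{equation}
To see this, use the variables $z=(1-t)x+ty$ and $w=y-x$. The gradient bound gives $|Dg|\le C|w|^{2\sigma-1}$ for all pairs, and $|Dg|\le Cd(z)^{2\sigma-2}|w|$ when $|w|\le d(z)/2$. Integration in $w$ gives \eqref{eq:key}.

Let $\beta(x,y)=|\nabla X(x)|+|\nabla X(y)|+|DX|/|x-y|$. By \eqref{eq:V} and \eqref{eq:key}, $\iint_{B\times B}(DV)^2\beta^2\ud\nu\le C[X]^2$. Moreover,
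\[
\frac{J(x)J(y)|x-y|^{n+2\sigma}}{|\Phi(x)-\Phi(y)|^{n+2\sigma}}=1+m_1+m_2+O(\beta^3),
\]
where $m_j$ is homogeneous of degree $j$ in $X$ and $|m_j|\le C\beta^j$. The local term in $\cL$ is expanded in the same way. The Cauchy--Schwarz inequality now gives the bound on $Q$, and shows that $\cL'(0)$ is continuous with respect to $[X]+\|\psi\|$. It also gives \eqref{eq:taylor}, once we know that $\cL'(0)=0$.

Let $Z$ be smooth, and either compactly supported in $B$ or orthogonal to $x$. Composing both $\Phi$ and $V+\psi$ with the flow of $Z$ does not change $\cL$. So, for small $X\in C^\infty(\overline B)$ and $\psi\in C_c^\infty(B)$,
\begin{equation}\label{eq:gauge}
\cL'(X,\psi)\big(Z+Z\cdot\nabla X,\ Z\cdot\nabla(V+\psi)\big)=0 .
\end{equation}
If $Z$ is Lipschitz and vanishes on $\pa B$, choose $Z_j\in C_c^\infty(B)$ with bounded gradients that converge a.e.\ to $\nabla Z$. Then $[Z_j-Z]\to0$. By \eqref{eq:V} and \eqref{eq:key}, $Z_j\cdot\nabla V$ is bounded in $\cH$, so it converges weakly to $Z\cdot\nabla V$.

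The equation for $V$ says that $\cL'(0)$ vanishes on all pairs $(0,\psi)$. By \eqref{eq:gauge}, it then vanishes on $(Z,0)$ whenever $Z=0$ on $\pa B$. By the choice of $\mu$, it vanishes on $(x,0)$. Now $\cL'(0)$ is $O(n)$-invariant, and the $O(n)$-average of a vector field is a constant multiple of $x$ on $\pa B$. Hence $\cL'(0)=0$. Differentiating \eqref{eq:gauge} at $(X,\psi)=0$ and approximating proves the last assertion.
\end{proof}

Write $\|h\|_*=\|h\|_{H^{3/2-\sigma}(\Sp)}$. For every Lipschitz $h$ there is a field $X_h=f(x)x$ with $f=h$ on $\pa B$ and
\begin{equation}\label{eq:ext}
\|\nabla X_h\|_{L^\infty}\le C\|h\|_{W^{1,\infty}},\qquad[X_h]\le C\|h\|_* .
\end{equation}
Indeed, let $f(r\theta)$ be a smooth average of $h$ over the cap of radius $d=1-r$ about $\theta$, multiplied by a cut-off that vanishes for $r\le\frac12$. Then
\[
|\nabla X_h(r\theta)|^2\le Ch(\theta)^2+Cd^{-n-1}\int_{|\theta'-\theta|<d}(h(\theta')-h(\theta))^2\ud\theta' ,
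\]
and integration against $d^{2\sigma-2}$ produces the Gagliardo norm of order $\frac32-\sigma$.

For Lipschitz $h$ with mean zero, define
\[
q(h)=\min_{\psi\in\cH}Q(X,\psi),\qquad\text{where }X(x)=h(x)x\text{ on }\pa B .
\]
By Lemma \ref{lem:taylor}, the choice of the Lipschitz field $X$ does not matter. The $O(n)$-average of $X_h$ is zero, so $Q(X_h,\psi)$ does not change when a multiple of $V$ is added to $\psi$. Thus, by \eqref{eq:gap}, for each $X$ the minimum is attained at a unique $\psi\perp V$, and $|q(h)|+\|\psi\|^2\le C[X]^2$. The quadratic form $q$ is $O(n)$-invariant and continuous with respect to $\|\cdot\|_*$. By Schur's lemma,
\[
q(h)=\sum_{\ell\ge1}q_\ell\|h_\ell\|_{L^2(\Sp)}^2,
\]
where $h_\ell$ is the component of $h$ in the spherical harmonics of degree $\ell$. For $e\in\R^n$, the pair $(e,0)$ is in the kernel of $Q$, and
\[
(e\cdot x)x=e-\big(|x|^2e-(e\cdot x)x\big)-(1-|x|^2)e .
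\]
Lemma \ref{lem:taylor} therefore shows that $q_1=0$.

Let $Y$ be an $L^2$-normalized spherical harmonic of degree $\ell\ge1$. For a pair of radial functions $\xi=(a,b)$, put
\[
Q_\ell(\xi)=Q\big(a(r)Y(\theta)\theta,\ b(r)Y(\theta)\big)
\]
whenever the argument lies in $W^{1,\infty}\times\cH$. Let $Q_\ell(\cdot\,,\cdot)$ be the corresponding bilinear form. For the polynomial field $X=r^{\ell+1}Y\theta$ we have $[X]^2\le C\ell^{3-2\sigma}$. The minimizing $\psi$ depends linearly and equivariantly on $Y$, so it has the form $b_\ell(r)Y$. Hence
\begin{equation}\label{eq:apriori}
|q_\ell|+\int_0^1\frac{b_\ell^2\,r^{n-1}}{(1-r)^{2\sigma}}\ud r\le C\ell^{3-2\sigma}.
\end{equation}
Set $\xi_\ell=(r^{\ell+1},b_\ell)$ and $\phi_\ell=b_\ell-r^{\ell+1}V'$. If $a(1)=1$, then $\xi-\xi_\ell$ equals $(0,b-aV'-\phi_\ell)$ modulo the kernel. By the minimality of $b_\ell$,
\begin{equation}\label{eq:pyth}
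Q_\ell(\xi_\ell,\xi)=q_\ell,\qquad Q_\ell(\xi)=q_\ell+\cE[(b-aV'-\phi_\ell)Y].
\end{equation}

The next identity links three consecutive degrees. Let
\[
p_\ell^+=\frac12-\frac\sigma{2\ell+n-2},\qquad p_\ell^-=\frac12+\frac\sigma{2\ell+n-2}.
\]
For $\ell\ge2$ these numbers lie in $[\frac14,\frac34]$, and their sum is $1$.

\begin{lem}\label{lem:rec}
For $\ell\ge2$, we have $p_\ell^+Q_{\ell+1}(r\xi_\ell)+p_\ell^-Q_{\ell-1}(r\xi_\ell)=Q_\ell(\xi_\ell,r^2\xi_\ell)$.
\end{lem}

\begin{proof}
All terms are defined. Indeed, the vector fields involved are polynomials. The products of $rb_\ell$ with harmonics of degree $\ell\pm1$ lie in $\cH$, since they are obtained from the functions $x_ib_\ell Y\in\cH$ by projections that are weighted averages over $O(n)$.

In polar coordinates $x=r\theta$, $y=s\theta'$, the measure $\nu$ has density $k(r,s,\theta\cdot\theta')$, where
\[
k(r,s,\tau)=(rs)^{n-1}(r^2+s^2-2rs\tau)^{-\frac n2-\sigma}.
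\]
Let $P_\ell$ be the Gegenbauer polynomial for the weight $w=(1-\tau^2)^{(n-3)/2}$, normalized by $P_\ell(1)=1$. For $r\ne s$, put $k_\ell(r,s)=|\mathbb S^{n-2}|\int_{-1}^1kP_\ell w\ud\tau$. Recall that
\begin{gather*}
\tau P_\ell=\frac{(\ell+n-2)P_{\ell+1}+\ell P_{\ell-1}}{2\ell+n-2},\qquad(1-\tau^2)P_\ell'=\frac{\ell(\ell+n-2)}{2\ell+n-2}(P_{\ell-1}-P_{\ell+1}),\\
\big((1-\tau^2)wP_\ell'\big)'=-\ell(\ell+n-2)wP_\ell .
\end{gather*}
We compute $\int(r^2+s^2-2rs\tau)kP_\ell w\ud\tau$ once with the first formula, and once by parts with the other two. This gives
\[
(r^2+s^2)k_\ell-2rs\frac{(\ell+n-2)k_{\ell+1}+\ell k_{\ell-1}}{2\ell+n-2}=\frac{(n+2\sigma-2)rs}{2\ell+n-2}(k_{\ell-1}-k_{\ell+1}),
\]
that is,
\begin{equation}\label{eq:kernelrec}
rs\,(p_\ell^+k_{\ell+1}+p_\ell^-k_{\ell-1})=\tfrac12(r^2+s^2)k_\ell .
\end{equation}

Under the substitution $r\mapsto r+ta(r)Y$, a density $g(r)$ pulls back to
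\[
g+tY\pa_r(ag)+\tfrac{t^2}2Y^2\pa_r(a^2\pa_rg)+O(t^3).
\]
Use this in both variables to compute the coefficient of $t^2$ in the integrand of $\cL(taY\theta,tbY)$. This coefficient is absolutely integrable, by the proof of Lemma \ref{lem:taylor}. We integrate first in $\theta$ and $\theta'$, for fixed $r\neq s$, and check the identity for the resulting integrands.

By the Funk--Hecke formula, the terms containing $Y(\theta)Y(\theta')$ give $M_\xi[k_\ell]$, where
\[
M_\xi[g]=-2b(r)b(s)g+2DV\big(b(r)\pa_s(a(s)g)-b(s)\pa_r(a(r)g)\big)+(DV)^2\pa_r\pa_s\big(a(r)a(s)g\big).
\]
Their contribution to $Q_{\ell\pm1}(r\xi)$ is $M_\xi[rsk_{\ell\pm1}]$. Their contribution to $Q_\ell(\xi,r^2\xi)$ is $M_\xi[\frac12(r^2+s^2)k_\ell]$. So these terms satisfy the identity, by \eqref{eq:kernelrec}.

The terms containing $Y(\theta)^2$ give
\[
b^2k_0+2DV\,b\,\pa_r(ak_0)+\tfrac12(DV)^2\pa_r(a^2\pa_rk_0),
\]
with $a$ and $b$ evaluated at $r$. This is a linear combination of $a^2$, $ab$, $b^2$, $aa'$ and $ba'$, with coefficients independent of $\ell$. The same is true of the terms containing $Y(\theta')^2$, and of the local term in $\cL$. Each of these five quadratic expressions $R$ satisfies $R(r\xi)=R(\xi,r^2\xi)$. For example, $rb(ra)'=\frac12\big(b(r^2a)'+r^2ba'\big)$. Since $p_\ell^++p_\ell^-=1$, the lemma follows.
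\end{proof}

\begin{prop}\label{prop:coercive}
For every $\ell\ge2$, we have $q_\ell\ge c\ell^{3-2\sigma}$.
\end{prop}

\begin{proof}
For $\ell\ge2$, let $e_\ell=q_\ell-p_\ell^+q_{\ell+1}-p_\ell^-q_{\ell-1}$. By Lemma \ref{lem:rec}, \eqref{eq:pyth} and \eqref{eq:gap},
\[
e_\ell\ge c\int_0^1\frac{(r\phi_\ell-\phi_{\ell+1})^2+(r\phi_\ell-\phi_{\ell-1})^2}{(1-r)^{2\sigma}}\,r^{n-1}\ud r\ge0 .
\]
Since $(1-r^2)\phi_\ell=(\phi_\ell-r\phi_{\ell+1})+r(\phi_{\ell+1}-r\phi_\ell)$, it follows that
\[
e_\ell+e_{\ell+1}\ge c\int_{1-\tau/\ell}^1\phi_\ell^2(1-r)^{2-2\sigma}\ud r\qquad\text{for every }\tau\in(0,1).
\]
On this interval $r^{\ell+1}\ge c$. By the Cauchy--Schwarz inequality and \eqref{eq:V},
\[
\int_{1-\tau/\ell}^1(V')^2(1-r)^{2-2\sigma}\ud r\ge\frac{V(1-\tau/\ell)^2}{\int_0^{\tau/\ell}t^{2\sigma-2}\ud t}\ge c\tau^{2\sigma-1}\ell^{1-2\sigma}.
\]
By \eqref{eq:apriori}, the same integral with $b_\ell$ in place of $V'$ is at most $C\tau^2\ell^{1-2\sigma}$. Fixing $\tau$ small, we get
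\begin{equation}\label{eq:defect}
e_\ell+e_{\ell+1}\ge c\ell^{1-2\sigma}.
\end{equation}

Let $\Delta_\ell=q_\ell-q_{\ell-1}$ and $w_\ell=\prod_{j=2}^{\ell-1}p_j^+/p_j^-$. Since $p_j^+/p_j^-=1-2\sigma/j+O(j^{-2})$, the number $w_\ell$ is comparable to $\ell^{-2\sigma}$. The definition of $e_\ell$ can be written as
\[
w_\ell\Delta_\ell-w_{\ell+1}\Delta_{\ell+1}=w_\ell e_\ell/p_\ell^-\ge0 .
\]
If one of the numbers $w_\ell\Delta_\ell$ were negative, we would have $\limsup_{j\to\infty}q_j/j^{1+2\sigma}<0$. This contradicts \eqref{eq:apriori}, because $1+2\sigma>3-2\sigma$. Hence they are all nonnegative, and \eqref{eq:defect} gives
\[
w_\ell\Delta_\ell\ge\sum_{j\ge\ell}w_je_j\ge c\sum_{j\ge\ell}j^{1-4\sigma}\ge c\ell^{2-4\sigma}.
\]
So $\Delta_\ell\ge c\ell^{2-2\sigma}$. Sum these inequalities and use $q_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $X=X_h$. If $\delta$ is small, then $\Phi=\mathrm{id}+X$ is a bi-Lipschitz map of $B$ onto $\Omega_h$. The constraints read
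\[
\int_{\Sp}\big((1+h)^n-1\big)\ud\theta=0,\qquad\int_{\Sp}(1+h)^{n+1}\theta\ud\theta=0.
\]
They imply $|h_0|+\|h_1\|_{L^2}\le C\delta\|h\|_{L^2}$. By Proposition \ref{prop:coercive}, $q(h-h_0)\ge c\|h\|_*^2$.

Let $v\ge0$ be a first eigenfunction of $\Omega_h$, normalized so that $v\circ\Phi=V+\psi$ with $\psi\perp V$. Write $X=h_0x+(X-h_0x)$. By Lemma \ref{lem:taylor} and \eqref{eq:ext},
\[
Q(X,\psi)\ge q(h-h_0)-C|h_0|\big(\|h\|_*+\|\psi\|\big)\ge c\|h\|_*^2-C\delta\|\psi\|^2 .
\]
By Lemma \ref{lem:taylor} and \eqref{eq:gap}, we also have $Q(X,\psi)\ge c\|\psi\|^2-C\|h\|_*^2$. For small $\delta$, these two bounds give $Q(X,\psi)\ge c(\|h\|_*^2+\|\psi\|^2)$. Since $|\Omega_h|=|B|$, \eqref{eq:taylor} yields
\[
\big(\lambda_{1,\sigma}(\Omega_h)-\lambda\big)\int_{\Omega_h}v^2=\cL(X,\psi)-\cL(0,0)\ge c\big(\|h\|_*^2+\|\psi\|^2\big).
\]
The lower bound follows, because $\int v^2\le C(1+\|\psi\|^2)$ and $\|h\|_*\le1$. For the upper bound, the test function $V\circ\Phi^{-1}$ gives
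\[
\big(\lambda_{1,\sigma}(\Omega_h)-\lambda\big)\int_BV^2J\le\cL(X,0)-\cL(0,0)\le C[X]^2\le C\|h\|_*^2 .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} also gives the decay estimate asked for in Open Question 3 of \cite{JKX}. For every $x_0\in\R^n$ and $R\le\frac1{16}$,
\[
\int_\Omega u(x)^2\int_{B_{2R}(x_0)\setminus\Omega}\frac{\ud y}{|x-y|^{n+2\sigma}}\ud x\le CR^{n-2\sigma+2\gamma}.
\]
Indeed, we may assume that there is a point $z\in B_{2R}(x_0)\setminus\Omega$, and then $u(x)\le C|x-z|^\gamma$. This bounds the part with $x\notin B_{8R}(z)$ directly. The remaining part is at most $I_{B_{8R}(z)}[u]$, which is estimated by applying \eqref{eq:cacc}, \eqref{eq:sob} and \eqref{eq:cut} to $u_{z,16R}$ with $k=0$.

Two stronger statements proposed in \cite{JKX} are not proved here. The first is that both exponents in Theorem \ref{thm:main}(ii) can be replaced by $2\sigma-1$. By \eqref{eq:growth}, the volume term is negligible at small scales near $\pa\Omega$. The remaining energy is homogeneous in $u$ and in $x$ separately, so scaling alone does not determine the exponent. The second is that every minimizer is a ball. Theorem \ref{thm:ball} excludes other minimizers only among the sets that are Lipschitz-close to a ball, since Lemma \ref{lem:rec} uses the rotation invariance of the domain about which we expand.

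\end{document}
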